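\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\bS}{\mathbf S}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{\bf A short proof of continuity of the Ising phase transition\\ on nonamenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

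\begin{document}
\maketitle

\begin{abstract}
Hutchcroft proved that the ferromagnetic Ising model on a nonamenable unimodular transitive graph has a unique Gibbs measure at its critical temperature, and that its plus measure is a locally H\"older continuous function of the inverse temperature and the non-negative external field. We give a short, self-contained proof of these results, long-range interactions included. The main step is a finite-volume inequality bounding the susceptibility in terms of the probability that a double random current cluster is joined to the ghost vertex by one or two edges. The proof uses neither the random cluster model nor the spectral theory of invariant processes.
\end{abstract}

\tableofcontents

\section{Introduction}

A piece of iron that has been placed in a magnetic field keeps part of its magnetization after the field is switched off, provided that it is colder than a certain critical temperature. The Ising model is the standard mathematical description of this effect. Its phase transition is called \emph{continuous} if no magnetization is kept at the critical temperature itself. On $\Z^d$, continuity was proved by Yang \cite{Yang} for $d=2$, by Aizenman and Fern\'andez \cite{AF} for $d\geq4$, and by Aizenman, Duminil-Copin, and Sidoravicius \cite{ADS} for $d=3$. It fails for the chain with inverse-square interactions \cite{ACCN}.

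The purpose of this paper is to give a simpler proof of the following theorem of Hutchcroft \cite{Hut}, which covers every Cayley graph of a finitely generated nonamenable group.

\begin{theorem}\label{thm:simple}
On a connected, locally finite graph that is transitive, unimodular, and nonamenable, the critical Ising model has zero spontaneous magnetization and exactly one Gibbs measure.
\end{theorem}

We also prove the two quantitative forms of this theorem obtained in \cite{Hut}, in their full generality. They are stated below as Theorems \ref{thm:power} and \ref{thm:holder}. The outside results that we use are the FKG and Griffiths inequalities with their textbook consequences, the mass-transport principle, and Cheeger's inequality.

\subsection{Definitions and statement of results}

A \textbf{weighted graph} $G=(V,E,J)$ is a countable graph whose edges carry couplings $J_e>0$, with $\sum_yJ_{xy}<\infty$ for each $x\in V$. Here $J_{xy}=0$ if $xy\notin E$, and an unweighted locally finite graph has $J_e\equiv1$. We assume that there are no loops or parallel edges.\footnote{This loses nothing. Deleting loops and merging parallel edges does not change the Ising model. We use our hypotheses on $G$ only through \eqref{eq:iso} and the existence of a transitive group preserving $J$ and satisfying \eqref{eq:MTP}, and both survive these operations.} Let $\Gamma=\Aut(G)$ be the group of permutations of $V$ that preserve $J$, with the topology of pointwise convergence. We call $G$ \textbf{transitive} if $\Gamma$ acts transitively on $V$, and \textbf{unimodular} if the left Haar measure of $\Gamma$ is also right-invariant. A connected transitive weighted graph is \textbf{nonamenable} if there is $c>0$ such that
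\begin{equation}\label{eq:iso}
\sum_{x\in W,\;y\notin W}J_{xy}\geq c|W|\qquad\text{for all finite }W\subseteq V.
\end{equation}

Let $\beta\geq0$ and $h\in\R$. For a finite set $\Lambda\subseteq V$, give each $\sigma\in\{-1,1\}^\Lambda$ a probability proportional to
\[
\exp\Bigl[\beta\sum_{xy\in E:\,\{x,y\}\cap\Lambda\neq\emptyset}J_{xy}\sigma_x\sigma_y+\beta h\sum_{x\in\Lambda}\sigma_x\Bigr],
\]
where the spins outside $\Lambda$ are all set to $+1$, all set to $-1$, or all set to $0$. The limits of these measures as $\Lambda\uparrow V$ are the \textbf{plus}, \textbf{minus}, and \textbf{free} Gibbs measures. We denote their expectations by $\langle\cdot\rangle^\#_{\beta,h}$ with $\#\in\{+,-,f\}$. Fix a vertex $o$. The \textbf{magnetization} is $m^\#(\beta,h)=\langle\sigma_o\rangle^\#_{\beta,h}$, and the \textbf{spontaneous magnetization} is $m^*(\beta)=m^+(\beta,0)$. The Gibbs measure at $(\beta,0)$ is unique exactly when $m^*(\beta)=0$, and the \textbf{critical inverse temperature} is $\beta_c=\inf\{\beta\geq0:m^*(\beta)>0\}$.

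\begin{theorem}\label{thm:power}
Suppose that the weighted graph $G$ is connected, transitive, unimodular, and nonamenable. Then $\beta_c<\infty$, and there are $C,\delta>0$ such that
\[
|m^\#(\beta,h)|\leq C\bigl(|h|+\max\{\beta-\beta_c,0\}\bigr)^\delta
\]
for all $\beta\geq0$, $h\in\R$, and $\#\in\{+,-,f\}$. In particular, $m^*(\beta_c)=0$ and the Gibbs measure at $(\beta_c,0)$ is unique.
\end{theorem}

\begin{theorem}\label{thm:holder}
Under the same hypotheses there are $C,\delta>0$ with the following property. If $F:\{-1,1\}^V\to[-1,1]$ depends only on the spins in a finite set $A$, then
\[
\bigl|\langle F\rangle^+_{\beta_1,h_1}-\langle F\rangle^+_{\beta_2,h_2}\bigr|\leq C|A|\bigl(|\beta_1-\beta_2|+|\beta_1h_1-\beta_2h_2|\bigr)^\delta
\]
for all $\beta_1,\beta_2,h_1,h_2\geq0$. In particular, $\langle F\rangle^+_{\beta,h}$ is locally $\delta$-H\"older continuous in $(\beta,h)\in[0,\infty)^2$, and the plus measure is weakly continuous on this quadrant.
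\end{theorem}

\subsection{Overview of previous work}

Before \cite{Hut}, continuity on nonamenable graphs was known for special families and under perturbative hypotheses; see for instance Schonmann \cite{Sch} and Wu \cite{Wu}. Raoufi \cite{Rao} had treated amenable graphs of exponential growth. The corresponding theorem for Bernoulli percolation is due to Benjamini, Lyons, Peres, and Schramm \cite{BLPS}.

The proof in \cite{Hut} is the closest earlier work, and is the only proof of Theorems \ref{thm:simple}--\ref{thm:holder} that we know of. It has four parts.
\begin{enumerate}
\item The \emph{two-ghost inequality} of \cite{HutLoc}, which descends from the argument of Aizenman, Kesten, and Newman \cite{AKN}, is extended to percolation in a random environment. For models with a spectral gap, it yields polynomial tail bounds on finite clusters.
\item A spectral gap is established for the random cluster model, using its representation as a factor of i.i.d.\ \cite{HJL,HS}. A further argument establishes a gap for random currents.
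\item Two currents with different temperatures and fields are compared, in a quantitative version of \cite{ADS}. This gives H\"older continuity of the energy density.
\item A monotone invariant coupling of random cluster measures, together with a second tail bound, leads from the energy density to the magnetization.
\end{enumerate}

\subsection{Overview of the proof}

We keep a reduced form of the first part and have no need for the other three. Write $b=\beta h$. There are three steps.

\emph{Only the field needs to be varied.} By the FKG inequality, raising $\beta$ has less effect than raising $b$ by a proportional amount (Lemma \ref{lem:compare}). It is therefore enough to bound the susceptibility $\chi$, the derivative of the magnetization in $b$, by $Cb^{\delta-1}$ for small $b$.

\emph{The susceptibility is bounded by a cluster probability.} Take two independent sourceless currents with the \emph{same} parameters, and colour a vertex green if its edge to the ghost vertex is open. We show in Proposition \ref{prop:chi} that, in finite volume,
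\begin{equation}\label{eq:intro}
(\chi\tanh b)^2\leq2\,\P(\text{the cluster of $o$ has one or two green vertices}).
\end{equation}
In infinite volume the event on the right forces the cluster to be finite. This inequality replaces parts 3 and 4 above. Its ingredients are the switching lemma \cite{GHS,Aiz} and conditioning on the cluster of the ghost, as in \cite{AF}. We have not seen the inequality itself stated before.

\emph{Finite clusters rarely contain a green vertex.} Green vertices have density $O(b)$. We prove that the probability that $o$ lies in a finite cluster containing one is $O(b^{\delta})$ (Theorem \ref{thm:islands}). The plan of this step comes from \cite[Section 3]{Hut}: it combines a two-ghost inequality, Schramm's lemma, and the opening of a path. In \cite{Hut} the spectral gap is used to bound from below the probability that both ends of a random walk lie in large finite clusters. If the walk is viewed from its midpoint, such a bound follows from Jensen's inequality; see \eqref{eq:jensen}. This removes part 2. Second moments averaged over boxes play a similar role on $\Z^d$ in \cite{ADS} and in recent work of Pei \cite{Pei}, who also applies the Aizenman--Kesten--Newman argument to double currents.

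\section{Background}

From now on $G$ satisfies the hypotheses of Theorem \ref{thm:power}. Multiplying $J$ and $h$ by a constant while dividing $\beta$ by it leaves the model unchanged, so we may assume that
\[
\sum_{y}J_{xy}=1\qquad\text{for every }x\in V.
\]

\subsection{Unimodularity and nonamenability}

The \textbf{mass-transport principle} \cite[Section 8.2]{LP} says that if $f:V^2\to[0,\infty]$ satisfies $f(\gamma x,\gamma y)=f(x,y)$ for all $\gamma\in\Gamma$, then
\begin{equation}\label{eq:MTP}
\sum_xf(o,x)=\sum_xf(x,o).
\end{equation}
(Up to a common normalization, the two sides are the Haar integrals of $f(o,\gamma o)$ and $f(o,\gamma^{-1}o)$, and a unimodular Haar measure is invariant under inversion.) We apply it with $f(x,y)$ the expected mass that $x$ sends to $y$ under an equivariant rule. Signed masses are allowed when the expected absolute mass sent by $o$ is finite.

The next lemma lets us treat long-range and nearest-neighbour models together.

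\begin{lemma}\label{lem:H}
There is $a>0$ such that the graph $H$ with vertex set $V$ and edge set $E_H=\{e\in E:J_e\geq a\}$ is regular of some finite degree $d\geq2$, and the transition operator $P$ of simple random walk on $H$ has norm $\rho<1$ on $\ell^2(V)$.
\end{lemma}

\begin{proof}
With $c$ as in \eqref{eq:iso}, choose $a$ so that the edges at $o$ with $J_e<a$ have total weight at most $c/2$. By transitivity $H$ is regular, of degree $d\leq1/a$. Since $J_e\leq1$, at least $c|W|/2$ edges of $H$ leave each finite set $W$. All components of $H$ are therefore infinite, and $d\geq2$. Cheeger's inequality \cite[Theorem 6.7]{LP} states that if at least $\Phi d|W|$ edges leave each finite set $W$ in an infinite connected $d$-regular graph, then the transition operator has norm at most $\sqrt{1-\Phi^2}$. Apply it to each component with $\Phi=c/(2d)$.
\end{proof}

We fix $a$, $H$, $d$, and $\rho$ for the rest of the paper.

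\subsection{Correlation inequalities}

For $\beta,b\geq0$ and finite $\Lambda\ni o$, let $E_\Lambda$ be the set of edges with both endpoints in $\Lambda$, and put
\begin{equation}\label{eq:mu}
\mu^\Lambda_{\beta,b}(\sigma)\propto\exp\Bigl[\beta\sum_{xy\in E_\Lambda}J_{xy}\sigma_x\sigma_y+\sum_{x\in\Lambda}b_x\sigma_x\Bigr],\qquad b_x=b+\beta\sum_{y\notin\Lambda}J_{xy}.
\end{equation}
When $b=\beta h$ this is the model on $\Lambda$ with plus boundary condition. Write $M^\Lambda(\beta,b)=\mu^\Lambda_{\beta,b}[\sigma_o]$.

We use two inequalities for finite Ising models with non-negative couplings. The \textbf{FKG inequality} says that increasing functions of the spins have non-negative covariance. The \textbf{Griffiths inequalities} imply that, if the fields are also non-negative, the mean of each spin is non-negative and is non-decreasing in every coupling and every field. We also use the following standard consequences; see \cite[Chapter 3]{FV}, whose proofs apply to weighted graphs without change.
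\begin{itemize}
\item As $\Lambda\uparrow V$, the measures $\mu^\Lambda_{\beta,b}$ converge weakly to a $\Gamma$-invariant measure $\mu_{\beta,b}$, and $M^\Lambda(\beta,b)$ decreases to $M(\beta,b):=\mu_{\beta,b}[\sigma_o]$. Thus $m^+(\beta,h)=M(\beta,\beta h)$ for $h\geq0$.
\item The function $M$ is non-decreasing in both variables. It is right-continuous in $b$, being an infimum of continuous non-decreasing functions.
\item We have $m^-\leq m^f\leq m^+$, and $m^+$ is non-decreasing in $h\in\R$. Since $m^-(\beta,h)=-m^+(\beta,-h)$, it follows that $|m^\#(\beta,h)|\leq M(\beta,\beta|h|)$.
\end{itemize}

\begin{lemma}\label{lem:compare}
If $\beta,b,\eps\geq0$ and $b'\geq b+\eps$, then $\mu_{\beta,b'}$ stochastically dominates $\mu_{\beta+\eps,b}$.
\end{lemma}

\begin{proof}
The density of $\mu^\Lambda_{\beta,b'}$ with respect to $\mu^\Lambda_{\beta+\eps,b}$ is an increasing function. Indeed, with $\sigma=1$ outside $\Lambda$, changing $\sigma_x$ from $-1$ to $1$ changes its logarithm by $2(b'-b)-2\eps\sum_yJ_{xy}\sigma_y\geq0$. Apply the FKG inequality and let $\Lambda\uparrow V$.
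\end{proof}

\section{Finite clusters in sprinkled percolation}\label{sec:perc}

Let $\zeta\subseteq E$ and $\cG\subseteq V$ be random sets whose joint law is $\Gamma$-invariant. We assume nothing else about them. Let $0<p<1$, and let $\xi$ contain each edge of $H$ with probability $p$, independently of the other edges and of $(\zeta,\cG)$. Write $\xi_e=\one(e\in\xi)$, and let $K_x$ be the cluster of $x$ in $\zeta\cup\xi$, regarded as a set of vertices. We call the vertices of $\cG$ \textbf{green} and put $\lambda=\P(o\in\cG)$. An \textbf{island} is a finite cluster that contains a green vertex.

\begin{theorem}\label{thm:islands}
There are $C_0>0$ and $\delta_0\in(0,1)$, depending only on $d$, $\rho$, and $p$, such that
\[
\P(K_o\text{ is an island})\leq C_0\lambda^{\delta_0}.
\]
\end{theorem}

There are no islands if $\lambda=0$, so we assume that $\lambda>0$.

\subsection{A two-ghost inequality}

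Let $\cT_{x,y}$ be the event that $K_x$ is an island and $K_y$ is a different cluster which is either an island or infinite. The next lemma is a variant of the two-ghost inequality of \cite{HutLoc,Hut}, in which the green vertices may depend on the environment $\zeta$. The proof is the argument of \cite{AKN,GGR} in the mass-transport form of \cite{HutLoc}. Since any positive exponent will do, a fourth moment can take the place of the martingale estimates.

\begin{lemma}\label{lem:twoghost}
If $xy\in E_H$, then $\P(\cT_{x,y})\leq6dp^{-1}\lambda^{1/5}$.
\end{lemma}

\begin{proof}
For $e=xy\in E_H$, let $N_e$ be the number of islands containing an endpoint of $e$. Let $N^0_e$ and $N^1_e$ be its values when $\xi_e$ is set to $0$ and to $1$; these are independent of $\xi_e$. A union of two clusters is an island only if one of them is, so $N^0_e\geq N^1_e$. On $\cT_{x,y}$ we have $\xi_e=0$ and $N^0_e-N^1_e=1$. Hence
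\begin{equation}\label{eq:pivotal}
\E[(p-\xi_e)N_e]=p(1-p)\,\E[N^0_e-N^1_e]=p\,\E\bigl[(N^0_e-N^1_e)\one(\xi_e=0)\bigr]\geq p\,\P(\cT_{x,y}).
\end{equation}

When $K_o$ is finite, let $T$ be the number of edges of $H$ that touch $K_o$, and let $D$ be the sum of $p-\xi_e$ over these edges. Since $d\geq2$, we have $|K_o|\leq T\leq d|K_o|$. For each island $K$ and each $e\in E_H$ touching $K$, let each endpoint of $e$ send mass $(p-\xi_e)/|K|$ to each vertex of $K$. The absolute mass sent by $o$ is at most $2d$, so the mass-transport principle gives
\[
\sum_{e\in E_H:\,e\ni o}\E[(p-\xi_e)N_e]=\E\Bigl[\frac{2D}{|K_o|}\one(K_o\text{ is an island})\Bigr].
\]
Every term on the left is non-negative by \eqref{eq:pivotal}. Using transitivity and $|D|\leq T$, we obtain for every $xy\in E_H$ and every integer $n\geq1$ that
\begin{equation}\label{eq:split}
\frac p{2d}\,\P(\cT_{x,y})\leq\P(K_o\text{ is an island},\,|K_o|\leq n)+\E\Bigl[\frac{|D|}T\one(n<|K_o|<\infty)\Bigr].
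\end{equation}
The first term on the right is at most $n\lambda$. To see this, let each green vertex whose cluster has at most $n$ vertices send unit mass to every vertex of that cluster.

For the second term, condition on $(\zeta,\cG)$, enumerate $E_H$, and reveal the variables $\xi_e$ one at a time. At each step, consider the set of vertices joined to $o$ by edges of $\zeta$ and edges already found to be in $\xi$. Reveal the first unrevealed edge of $H$ that touches this set, or the first unrevealed edge of $H$ if there is no such edge. Each edge is chosen using only the past, so the revealed values are i.i.d.\ Bernoulli$(p)$. Let $D_k$ be the sum of $p-\xi_e$ over the first $k$ edges revealed. Then $\E D_k^4\leq k/4+3k(k-1)/16\leq k^2$. If $K_o$ is finite, the first $T$ edges revealed are exactly the edges of $H$ touching $K_o$, so $D=D_T$. Therefore
\[
\E\Bigl[\frac{D^4}{T^4}\one(n<|K_o|<\infty)\Bigr]\leq\sum_{k>n}\frac{\E D_k^4}{k^4}\leq\frac1n.
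\]
By Jensen's inequality, the right side of \eqref{eq:split} is at most $n\lambda+n^{-1/4}$. Taking $n=\lceil\lambda^{-4/5}\rceil$ makes this at most $3\lambda^{1/5}$.
\end{proof}

\subsection{Two random walks}

Let $X$ and $Y$ be simple random walks on $H$ started at $o$, independent of each other and of $(\zeta,\cG,\xi)$. The following is a form of Schramm's lemma, with the mass-transport proof given in \cite[Section 3.2]{Hut}.

\begin{lemma}\label{lem:schramm}
For each $r\geq0$, the probability that $X_r$ and $Y_r$ lie in the same finite cluster is at most $\rho^{2r}$.
\end{lemma}

\begin{proof}
The probability equals $\E\sum_K(P^r\one_K(o))^2$, where the sum is over finite clusters. Let each $x\in V$ send mass $(P^r\one_K(x))^2/|K|$ to each vertex of each finite cluster $K$. The probability is then the expected mass sent by $o$. The mass received by $o$ is $\|P^r\one_{K_o}\|_2^2/|K_o|\leq\rho^{2r}$ if $K_o$ is finite, and is zero otherwise.
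\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:islands}]
We first extend Lemma \ref{lem:twoghost} to distant vertices. Let $x=x_0,\dots,x_k=y$ be a simple path in $H$ with edges $e_i=x_{i-1}x_i$. On $\cT_{x,y}$, let $j\geq1$ be minimal such that $K_{x_j}$ differs from $K_x$ and is an island or infinite. Each of $K_{x_0},\dots,K_{x_{j-1}}$ is either $K_x$ or a finite cluster with no green vertex. Adding $e_1,\dots,e_{j-1}$ to $\xi$ thus merges these clusters into one island and leaves $K_{x_j}$ unchanged, so that $\cT_{x_{j-1},x_j}$ occurs in the new configuration. For fixed $j$, adding these edges has the same effect on the law as conditioning on the event, of probability $p^{j-1}$, that they all lie in $\xi$. A union bound over $j$ gives
\begin{equation}\label{eq:far}
\P(\cT_{x,y})\leq\sum_{j=1}^kp^{1-j}\,\P(\cT_{x_{j-1},x_j})\leq6d\,(2/p)^k\lambda^{1/5}.
\end{equation}

Now let $I$ be the union of the islands and let $\theta=\P(o\in I)$. By invariance, $\E[P^r\one_I(o)]=\theta$. Jensen's inequality gives
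\begin{equation}\label{eq:jensen}
\P(X_r\in I,\;Y_r\in I)=\E\bigl[(P^r\one_I(o))^2\bigr]\geq\theta^2.
\end{equation}
On this event, either $X_r$ and $Y_r$ lie in the same finite cluster or $\cT_{X_r,Y_r}$ occurs. The two vertices are within distance $2r$ in $H$ and are independent of the configuration, so Lemma \ref{lem:schramm} and \eqref{eq:far} yield
\[
\theta^2\leq\rho^{2r}+6d\,(2/p)^{2r}\lambda^{1/5}\qquad\text{for every }r\geq0.
\]
Take $r=\lfloor\log(1/\lambda)/(20\log(2/p))\rfloor$. Then $\theta^2\leq\rho^{-2}\lambda^\kappa+6d\lambda^{1/10}$, where $\kappa=\log(1/\rho)/(10\log(2/p))>0$.
\end{proof}

\section{Application to the Ising model}

The main theorems will be deduced from the following estimate.

\begin{prop}\label{prop:field}
There are $C>0$ and $\delta\in(0,1)$ such that $M(\beta,b')-M(\beta,b)\leq C(b'-b)^\delta$ for all $\beta\geq0$ and $b'\geq b\geq0$.
\end{prop}

\subsection{Double random currents}

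We need only the set of edges occupied by two currents. This set can be built from two loop $O(1)$ configurations and a Bernoulli percolation, as in \cite{Lis,Kla}. We take that construction as the definition and prove the facts we need.

Fix $\beta\geq0$, $b>0$, and a finite set $\Lambda\ni o$. Add a ghost vertex $g$ with $\sigma_g=1$, and let $\bar E_\Lambda=E_\Lambda\cup\{xg:x\in\Lambda\}$. With $b_x$ as in \eqref{eq:mu}, put
\[
t_{xy}=\tanh(\beta J_{xy}),\qquad t_{xg}=\tanh b_x\geq\tanh b.
\]
Then $\mu^\Lambda_{\beta,b}(\sigma)\propto\prod_{e\in\bar E_\Lambda}(1+t_e\sigma_e)$, where $\sigma_e$ is the product of the spins at the ends of $e$. For $\eta\subseteq\bar E_\Lambda$, let $t^\eta=\prod_{e\in\eta}t_e$, and let $\partial\eta$ be the set of vertices of $\Lambda$ with odd degree in $\eta$. Expanding the product and summing over $\sigma$ gives the high-temperature expansion
\begin{equation}\label{eq:hte}
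\mu^\Lambda_{\beta,b}[\sigma_A]=\frac{Z_A}{Z_\emptyset},\qquad\text{where}\quad Z_A=\sum_{\partial\eta=A}t^\eta\quad\text{and}\quad\sigma_A=\prod_{x\in A}\sigma_x .
\end{equation}
For $x,y\in\Lambda\cup\{g\}$, write $[xy]=(\{x\}\triangle\{y\})\setminus\{g\}$. Every simple path $\gamma$ from $x$ to $y$ has $\partial\gamma=[xy]$. Conversely, every $\eta$ with $\partial\eta=[xy]$ contains such a path, because each component of $\eta$ has an even number of vertices of odd degree.

The \textbf{loop $O(1)$ measure} gives probability $t^\eta/Z_\emptyset$ to each $\eta$ with $\partial\eta=\emptyset$. Let $\eta_1$ and $\eta_2$ have this law, let $\pi$ contain each $e\in\bar E_\Lambda$ independently with probability $t_e^2$, and take all three to be independent. The \textbf{double random current} is
\[
\omega=\eta_1\cup\eta_2\cup\pi.
\]
Write $\P_\Lambda$ for the law of $(\eta_1,\eta_2,\omega)$. More generally, for $A,B\subseteq\Lambda$, let $\bQ_{A,B}$ be the measure on triples $(\eta_1,\eta_2,\omega)$ with $\partial\eta_1=A$, $\partial\eta_2=B$, and $\eta_1\cup\eta_2\subseteq\omega\subseteq\bar E_\Lambda$ that is given by the weight
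\begin{equation}\label{eq:weight}
\frac{t^{\eta_1}t^{\eta_2}}{Z_\emptyset^2}\prod_{e\in\omega\setminus(\eta_1\cup\eta_2)}t_e^2\,\prod_{e\notin\omega}(1-t_e^2)
=\frac1{Z_\emptyset^2}\prod_{e\in\eta_1\triangle\eta_2}t_e\prod_{e\in\omega\setminus(\eta_1\triangle\eta_2)}t_e^2\,\prod_{e\notin\omega}(1-t_e^2).
\end{equation}
Thus $\bQ_{\emptyset,\emptyset}=\P_\Lambda$, and $\bQ_{A,B}$ has total mass $Z_AZ_B/Z_\emptyset^2$. We write $x\leftrightarrow y$ if $x$ and $y$ are connected in $\omega$.

\begin{lemma}[Switching lemma \cite{GHS}]\label{lem:switch}
Let $x,y\in\Lambda\cup\{g\}$, and let $\cA\subseteq\{x\leftrightarrow y\}$ be an event depending only on $\omega$. Then $\bQ_{A,B}(\cA)=\bQ_{A\triangle[xy],B\triangle[xy]}(\cA)$ for all $A,B\subseteq\Lambda$.
\end{lemma}

\begin{proof}
For each $\omega\in\cA$ choose a simple path $\gamma\subseteq\omega$ from $x$ to $y$. The involution $(\eta_1,\eta_2,\omega)\mapsto(\eta_1\triangle\gamma,\eta_2\triangle\gamma,\omega)$ changes the sources as required and preserves the right side of \eqref{eq:weight}.
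\end{proof}

Let $\bS=\{x\in\Lambda:x\not\leftrightarrow g\}$. For $S\subseteq\Lambda$, let $\langle\cdot\rangle_S$ denote the Ising model on $(S,E_S)$ with couplings $\beta J$, no field, and free boundary condition. As in \eqref{eq:hte}, $\langle\sigma_A\rangle_S=Z^S_A/Z^S_\emptyset$, where $Z^S_A$ is the sum of $t^\eta$ over $\eta\subseteq E_S$ with $\partial\eta=A$.

\begin{lemma}\label{lem:condition}
If $A,B\subseteq S\subseteq\Lambda$, then $\bQ_{A,B}(\bS=S)=\P_\Lambda(\bS=S)\,\langle\sigma_A\rangle_S\langle\sigma_B\rangle_S$.
\end{lemma}

\begin{proof}
The event $\{\bS=S\}$ says that no edge of $\omega$ has exactly one endpoint in $S$, and that the edges of $\omega$ not touching $S$ connect every vertex of $\Lambda\setminus S$ to $g$. It puts no condition on the edges of $E_S$. Both the weight \eqref{eq:weight} and the source constraints therefore factor between $E_S$ and the remaining edges. This gives $\bQ_{A,B}(\bS=S)=c(S)Z^S_AZ^S_B$, with $c(S)$ independent of $A$ and $B$. Compare with the case $A=B=\emptyset$.
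\end{proof}

\subsection{Bounding the susceptibility}

Call $x$ \textbf{green} if $xg\in\omega$. Let $K_o$ be the cluster of $o$ in $\omega\cap E$, so that edges to the ghost are not used, and let $R$ be the number of green vertices in $K_o$. Note that $o\in\bS$ if and only if $R=0$. The susceptibility is
\[
\chi_\Lambda(\beta,b)=\frac{\partial}{\partial b}M^\Lambda(\beta,b)=\sum_{u\in\Lambda}\Cov(\sigma_o,\sigma_u),
\]
where covariances are taken under $\mu^\Lambda_{\beta,b}$. We now prove \eqref{eq:intro}, together with the bound we need at high temperature.

\begin{prop}\label{prop:chi}
For all $\beta\geq0$ and $b>0$,
\[
\chi_\Lambda(\beta,b)^2\tanh^2b\leq2\,\P_\Lambda(1\leq R\leq2).
\]
If $\beta\leq1/2$, then also $\chi_\Lambda(\beta,b)\leq2$.
\end{prop}

\begin{proof}
The measure $\bQ_{[og],[ug]}$ has total mass $\mu^\Lambda_{\beta,b}[\sigma_o]\,\mu^\Lambda_{\beta,b}[\sigma_u]$ and is carried by $\{u\leftrightarrow g\}$. By Lemma \ref{lem:switch}, this mass equals $\bQ_{[ou],\emptyset}(u\leftrightarrow g)$. The measure $\bQ_{[ou],\emptyset}$ has total mass $\mu^\Lambda_{\beta,b}[\sigma_o\sigma_u]$ and is carried by $\{o\leftrightarrow u\}$. Subtracting, we find that $\Cov(\sigma_o,\sigma_u)=\bQ_{[ou],\emptyset}(o,u\in\bS)$. Lemma \ref{lem:condition} now gives
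\begin{equation}\label{eq:chiS}
\chi_\Lambda=\E_\Lambda[\Xi],\qquad\text{where}\quad\Xi=\one(o\in\bS)\sum_{u\in\bS}\langle\sigma_o\sigma_u\rangle_\bS.
\end{equation}

Let $\cA_{u,v}=\{u,v\in K_o,\;R=0\}$. On the support of $\bQ_{[ou],[ov]}$ we have $o\leftrightarrow u$ and $o\leftrightarrow v$, so $\cA_{u,v}$ coincides there with $\{o,u,v\in\bS\}$. We apply in turn Jensen's inequality, Lemma \ref{lem:condition}, and Lemma \ref{lem:switch} for the pair $o,v$:
\begin{equation}\label{eq:square}
\chi_\Lambda^2\leq\E_\Lambda[\Xi^2]=\sum_{u,v\in\Lambda}\bQ_{[ou],[ov]}(\cA_{u,v})=\sum_{u,v\in\Lambda}\bQ_{[uv],\emptyset}(\cA_{u,v}).
\end{equation}

It remains to remove the sources $u$ and $v$, which we do by attaching them to the ghost. In a term of the last sum, neither $ug$ nor $vg$ belongs to $\omega$. Consider the map
\[
(u,v,\eta_1,\eta_2,\omega)\longmapsto\bigl(\eta_1\triangle\{ug\}\triangle\{vg\},\;\eta_2,\;\omega\cup\{ug,vg\}\bigr).
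\]
The image is a triple without sources. It has the same cluster $K_o$, and the green vertices of this cluster are exactly $u$ and $v$. In particular it satisfies $1\leq R\leq2$. The image determines the set $\{u,v\}$, and hence the original triple, so the map is at most two-to-one. Finally we compare the weights \eqref{eq:weight}. If $u\neq v$, the edges $ug$ and $vg$ each change their factor from $1-t_e^2$ to $t_e$. If $u=v$, the edge $ug$ changes its factor from $1-t_e^2$ to $t_e^2$. In either case the weight is multiplied by at least $\tanh^2b$. The last sum in \eqref{eq:square} is therefore at most $2\,\P_\Lambda(1\leq R\leq2)/\tanh^2b$, as claimed.

For the second claim we use Fisher's path bound \cite{Fis}. Each $\eta\subseteq E_S$ with $\partial\eta=[ou]$ is the disjoint union of a simple path $\gamma$ from $o$ to $u$ and a set without sources. Hence $\langle\sigma_o\sigma_u\rangle_S\leq\sum_\gamma t^\gamma$. Since $\sum_{y\in S}t_{xy}\leq\beta$ for each $x$, we get $\Xi\leq\sum_{k\geq0}\beta^k\leq2$ when $\beta\leq1/2$. Now use \eqref{eq:chiS}.
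\end{proof}

\subsection{The infinite-volume limit}

We construct the limit as in \cite{ADS}. For $F\subseteq\bar E_\Lambda$, the expansion that led to \eqref{eq:hte} also gives
\begin{equation}\label{eq:void}
\P_\Lambda(\eta_1\cap F=\emptyset)=\mu^\Lambda_{\beta,b}\Bigl[\prod_{e\in F}(1+t_e\sigma_e)^{-1}\Bigr].
\end{equation}
Let $\Lambda\uparrow V$ with $F$ fixed. Then $t_{xg}\to\tanh b$, and the right side converges to the corresponding expectation under the invariant measure $\mu_{\beta,b}$. By inclusion-exclusion, the loop $O(1)$ measures converge weakly to a $\Gamma$-invariant law on subsets of $E\cup\{xg:x\in V\}$. Consequently $\P_\Lambda$ converges weakly to a $\Gamma$-invariant law $\P$. Under $\P$ we can again write $\omega=\eta_1\cup\eta_2\cup\pi$ with the three sets independent, where $\pi$ is Bernoulli with parameters $t_e^2$ and now $t_{xg}=\tanh b$. Taking $F=\{e\}$ in \eqref{eq:void} shows that $e\in\eta_1$ with probability at most $1-(1+t_e)^{-1}\leq t_e$. Hence
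\begin{equation}\label{eq:density}
\P_\Lambda(e\in\omega)\leq3t_e\qquad\text{and}\qquad\P(e\in\omega)\leq3t_e.
\end{equation}

\begin{lemma}\label{lem:limit}
If $b>0$, then $\limsup_{\Lambda\uparrow V}\P_\Lambda(1\leq R\leq2)\leq\P(|K_o|<\infty,\;R\geq1)$.
\end{lemma}

\begin{proof}
The event $\{R\geq3\}$ is witnessed by finitely many edges of $\omega$, so its complement is closed and $\limsup\P_\Lambda(R\leq2)\leq\P(R\leq2)$. Under $\P$, the ghost edges of $\pi$ are independent of $\omega\cap E$ and have density $\tanh^2b>0$. An infinite cluster thus has infinitely many green vertices almost surely, and
\[
\limsup\P_\Lambda(R\leq2)\leq\P(|K_o|<\infty,\;R\leq2).
\]
For finite $W$, the event $\{K_o=W,\,R=0\}$ depends only on the edges touching $W$. By \eqref{eq:density} and the summability of $J$, it can be approximated by cylinder events uniformly in $\Lambda$, so its $\P_\Lambda$-probability converges to its $\P$-probability. Summing over $W$ and using Fatou's lemma,
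\[
\liminf\P_\Lambda(R=0)\geq\P(|K_o|<\infty,\;R=0).
\]
Subtract the second display from the first.
\end{proof}

\subsection{H\"older continuity}

\begin{proof}[Proof of Proposition \ref{prop:field}]
Since $0\leq M\leq1$, we may assume that $b'-b\leq1$. By right-continuity we may also assume that $b>0$. If $\beta\leq1/2$, integrating the bound $\chi_\Lambda\leq2$ gives $M(\beta,b')-M(\beta,b)\leq2(b'-b)$, which suffices.

Suppose that $\beta>1/2$, and consider the infinite-volume double current at a field $s>0$. Every edge of $H$ has $t_e^2\geq p:=\tanh^2(a/2)$. We may therefore write $\pi=\pi'\cup\xi$, where $\xi$ is Bernoulli$(p)$ percolation on $H$ and $\pi'$ is an independent invariant Bernoulli process. The set $\zeta=(\eta_1\cup\eta_2\cup\pi')\cap E$ and the set $\cG$ of green vertices are jointly invariant and independent of $\xi$, and $\omega\cap E=\zeta\cup\xi$. This is the setting of Section \ref{sec:perc}, with $\lambda\leq3\tanh s$ by \eqref{eq:density}. Proposition \ref{prop:chi}, Lemma \ref{lem:limit}, and Theorem \ref{thm:islands} combine to give
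\[
\limsup_{\Lambda\uparrow V}\chi_\Lambda(\beta,s)\leq\frac{\sqrt{2C_0(3\tanh s)^{\delta_0}}}{\tanh s}\leq C_1(1+s^{\delta-1}),
\]
where $\delta=\delta_0/2$ and we used $1/\tanh s\leq1+1/s$. Neither $C_1$ nor $\delta$ depends on $\beta$, because $p$ does not. Proposition \ref{prop:chi} also gives the uniform bound $\chi_\Lambda(\beta,s)\leq\sqrt2/\tanh b$ for $s\geq b$. The reverse Fatou lemma therefore applies, and
\[
M(\beta,b')-M(\beta,b)=\lim_{\Lambda\uparrow V}\int_b^{b'}\chi_\Lambda(\beta,s)\,ds\leq C_1\int_b^{b'}(1+s^{\delta-1})\,ds\leq C_1\Bigl(1+\frac1\delta\Bigr)(b'-b)^\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Put $b_i=\beta_ih_i$ for $i=1,2$, and let
\[
\beta=\min\{\beta_1,\beta_2\},\qquad b=\min\{b_1,b_2\},\qquad s=|\beta_1-\beta_2|+|b_1-b_2|.
\]
By Lemma \ref{lem:compare}, the measure $\mu_{\beta,b+s}$ dominates both measures $\mu_{\beta_i,b_i}$. We use the device of Lebowitz and Martin-L\"of \cite{LML}: since $|F|\leq1$, the two functions $\sum_{x\in A}\sigma_x\pm F$ are increasing. Together with transitivity, the monotonicity of $M$, and Proposition \ref{prop:field}, this gives
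\begin{align*}
\bigl|\mu_{\beta,b+s}[F]-\mu_{\beta_i,b_i}[F]\bigr|&\leq|A|\bigl(M(\beta,b+s)-M(\beta_i,b_i)\bigr)\\
&\leq|A|\bigl(M(\beta,b+s)-M(\beta,b)\bigr)\leq C|A|s^\delta
\end{align*}
for $i=1,2$. The stated bound follows from the triangle inequality. Local H\"older continuity follows because $(\beta,h)\mapsto(\beta,\beta h)$ is locally Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:simple} and \ref{thm:power}]
Suppose first that $\beta_c=\infty$. Then Proposition \ref{prop:field} gives $M(\beta,b)\leq Cb^\delta$ for all $\beta$ and $b$. By the Griffiths inequalities, $M(\beta,b)$ is at least the mean of $\sigma_o$ in the free model with field $b$ on any finite connected set $W\ni o$. That mean tends to $\tanh(b|W|)$ as $\beta\to\infty$. Taking $b$ small and then $W$ large gives a contradiction, so $\beta_c<\infty$.

The function $m^*$ vanishes at $0$ and on $[0,\beta_c)$, and it is continuous by Theorem \ref{thm:holder}. Hence $m^*(\beta_c)=0$ and the critical Gibbs measure is unique. This proves Theorem \ref{thm:simple}.

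The bound in Theorem \ref{thm:power} is trivial for $\beta>\beta_c+1$. For $\beta\leq\beta_c+1$, put $\beta'=\max\{\beta,\beta_c\}$. Theorem \ref{thm:holder} with $F=\sigma_o$ gives
\[
|m^\#(\beta,h)|\leq m^+(\beta',|h|)-m^+(\beta_c,0)\leq C\bigl(\beta'-\beta_c+(\beta_c+1)|h|\bigr)^\delta,
\]
which is of the required form.
\end{proof}

\section{Closing remarks and open problems}

\subsection{Two further consequences}

In the Edwards--Sokal coupling, an edge $e$ is closed with conditional probability $e^{-\beta J_e(1+\sigma_e)}$ given the spins, independently of the other edges, and likewise for ghost edges. Theorem \ref{thm:holder} therefore implies that local expectations in the wired FK-Ising measure are locally H\"older continuous in $(\beta,h)\in[0,\infty)^2$. The same deduction is made in \cite[Section 4.4]{Hut}.

In Theorem \ref{thm:islands} one may take $\cG$ to be an independent Bernoulli set of density $1/n$. This shows that $\P(n\leq|K_o|<\infty)\leq Cn^{-\delta_0}$ for the union of \emph{any} invariant bond percolation with an independent Bernoulli$(p)$ percolation on $H$, with constants depending only on $d$, $\rho$, and $p$. No ergodicity, positive association, or spectral gap is required.

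\subsection{Exponents and other graphs}

Our exponent $\delta$ is explicit but small, as is the one in \cite{Hut}. The expected behaviour at $\beta_c$ is $m^+(\beta_c,h)\asymp h^{1/3}$. For Bernoulli percolation on nonamenable quasi-transitive graphs, mean-field exponents are obtained in the recent preprint \cite{OAI}. By the proof of Proposition \ref{prop:field}, a positive answer to the following question would give Theorem \ref{thm:holder} with $\delta=1/3$.

\begin{question}
Does the infinite-volume double random current on $G$ satisfy $\P(|K_o|<\infty,\;R\geq1)\leq Cb^{2/3}$, uniformly in $\beta$?
\end{question}

We do not treat nonunimodular graphs, for which the extension of Theorem \ref{thm:holder} is posed as a problem in \cite{Hut}. Unimodularity enters our argument only through Theorem \ref{thm:islands}, so a nonunimodular version of that theorem for the double random current would suffice.

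\end{document}
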